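# DRIFT CONTROL AND THE ONLINE BALANCING OF GAUSSIAN VECTORS IN AN ARBITRARY NORM

Claude

*Autonomous unpublished manuscript*

Independent standard Gaussian vectors in $\mathbb R^n$ are shown one at a time to a controller, who must give each a sign before seeing the next. The objective is to keep all $T$ partial sums small in a prescribed norm. We determine the optimal performance, including its leading constant, for every norm. It equals $R=\sqrt{\pi\lambda/2}$, where $\lambda$ is the lowest Dirichlet eigenvalue of the unit ball, up to a factor arbitrarily close to one and an additive error of order $b\log T$. Here $b$ is the Lipschitz constant of the norm, and $T$ is at least a large multiple of $n$. The formula comes from a Brownian drift control problem with an average cost criterion. The Bellman equation of that problem yields a lower bound for all signing rules, and a polynomial-time rule attains the bound by tracking the optimal drift through a stable queue. Explicit constants are obtained for the $\ell_p$ norms and for the operator norm of random matrices.

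**1. Introduction and summary.** This paper uses drift control to solve a sequential decision problem from discrepancy theory. Independent standard Gaussian vectors $g_1,\dots,g_T$ in $\mathbb R^n$ arrive in order, and on seeing $g_t$ a controller irrevocably chooses a sign $\epsilon_t=\pm1$. One may think of $g_t$ as the attributes of an item that must be assigned to one of two groups. The imbalance between the groups after $t$ arrivals is

$$S_t=\epsilon_1g_1+\dots+\epsilon_tg_t,\qquad S_0=0. \tag{1}$$

A norm $\|\cdot\|$ is given, and the controller wishes to minimize the *prefix discrepancy*

$$D_T=\max_{1\le t\le T}\|S_t\|. \tag{2}$$

Let $K$ be the unit ball of the norm, let $\lambda$ be the lowest Dirichlet eigenvalue of $-\Delta$ on $K$, and write $|\cdot|$ for Euclidean length. The answer involves only the two numbers

$$R=\sqrt{\pi\lambda/2}\qquad\text{and}\qquad b=\max_{|x|=1}\|x\|. \tag{3}$$

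We shall prove that for each $\eta>0$ there is a constant $C$, independent of the dimension and of the norm, such that the optimal performance for $T\ge Cn$ satisfies

$$(1-\eta)R-Cb\ \le\ D_T\ \le\ (1+\eta)R+Cb\log T \tag{4}$$

with probability close to one. The precise statement is Theorem 1 in Section 3. Thus the optimum is $(1+o(1))R$ whenever $T/n\to\infty$ and $\log T=o(R/b)$. For the maximum norm this gives $(\pi/2)^{3/2}\sqrt n$. For $d\times d$ matrices from the Gaussian orthogonal ensemble (GOE), measured in operator norm, it gives $\pi^{3/2}d/\sqrt{48}\approx0.804\,d$.

Our point of departure is the work of Ata, Harrison and Shepp [3] on a Brownian motion confined to an interval. They showed that with an average cost criterion, and with no state-related cost except at the boundary, the Bellman equation can be solved explicitly in terms of the convex conjugate of the cost of control. They then handled a performance constraint by dualizing it. The present problem has the same features. The choice of signs amounts to a constrained drift, and once the constraint is dualized, the Bellman equation is solved by a Dirichlet eigenfunction.

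Most earlier work on random arrivals concerns the maximum norm. Bansal and Spencer [5] achieved order $\sqrt n$ at any prescribed time for vectors with independent $\pm1$ entries. Wengiel [21] extended this to Gaussian and other inputs, and a union bound turns his Gaussian estimate into $D_T=O(\sqrt n+\log T)$. The closest antecedent is the paper of Fiedler, Jackson, Lacker and Niles-Weed [7], who identified the limiting optimum of $\|S_T\|_\infty/\sqrt n$, for $T$ proportional to $n$, as the value of a one-dimensional control problem. Jo and Lee [9] proved that this value is universal. It is not known explicitly, but it was bounded above by $(\pi/2)^{3/2}$ in [7], using Brownian motion conditioned to stay in an interval. The observation that signs supply a drift of length at most $\sqrt{2/\pi}$ is also found in [7].

For matrices, Kunisky and Zhang [12] obtained $D_T=O(d\log T)$ and raised the prospect of removing the logarithm. Kızıldağ and Li [10] removed it for the terminal sum when $T$ is proportional to $d^2$; the performance of their rule approaches $0.886\,d$ as $T/d^2$ grows. For general norms there are the upper bounds of [4], and those that follow from work on oblivious adversaries [1, 11]. These lose unbounded factors in our setting. Smirnov and Vershynin [19] used the Dirichlet eigenvalue to bound the number of steps that must be discarded to keep a walk in a convex body. In our problem nothing may be discarded. To our knowledge, the optimal value of (2) in a general norm was not previously known even to within a constant factor.

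Section 2 collects four estimates about Brownian motion confined to a convex body. Section 3 formulates the problem, derives (3) from the Bellman equation, and proves both halves of (4). It also treats running time and the necessity of the term $b\log T$. Section 4 evaluates $R$ in the main examples.

**2. Cost of confinement and related quantities.** Throughout, $g$ is a standard Gaussian vector in $\mathbb R^n$, $W$ is a standard Brownian motion starting at the origin, and $P_s$ denotes convolution with the $N(0,sI)$ density $p_s$. Put

$$\mu=\sqrt{2/\pi},\qquad \ell=\mathbb E\|g\|,$$

so that $\lambda=\mu^2R^2$. The body $\Omega=aK$ has lowest eigenvalue $\lambda_\Omega=\lambda/a^2$. Its positive eigenfunction $u$, extended by zero, is normalized by $\int u^2=1$. Then $\int|\nabla u|^2=\lambda_\Omega$, and the semigroup of Brownian motion killed on leaving $\Omega$ has norm $e^{-\lambda_\Omega t/2}$ on $L^2$.

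Two classical results are used repeatedly. First, if $F$ has Euclidean Lipschitz constant $c$, then (see [13])

$$\operatorname{Var}F(g)\le c^2,\qquad \mathbb Ee^{\theta(F(g)-\mathbb EF(g))}\le e^{\theta^2c^2/2}\quad\text{for all real }\theta. \tag{5}$$

Second, marginals of log-concave functions are log-concave [18]. Hence, if $\nu$ is a nonzero, integrable, log-concave function with compact support, then $f=-\log P_s\nu$ is smooth and

$$0\preceq\nabla^2f\preceq I/s. \tag{6}$$

The upper bound holds because $sI-s^2\nabla^2f$ is a covariance matrix.

PROPOSITION 1. *We have $\ell\le2\sqrt{bR}$.*

PROOF. Let $u$ be the eigenfunction of $K$, let $X$ have density $u^2$ and be independent of $g$, and put $F(t)=\mathbb E\|X+\sqrt t\,g\|$. The heat equation and an integration by parts give

$$F'(t)\le\frac b2\int|\nabla P_t(u^2)|\le b\int u|\nabla u|\le b\sqrt\lambda\le bR.$$

Also $F(0)\le1$, and $F(t)\ge\sqrt t\,\ell$ by convexity and the symmetry of $g$. Take $t=1/(bR)$. $\square$

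The next proposition shows that confinement is improbable even when it is checked only periodically. The heat kernel bound in its proof is of a known type; compare Vogt [20].

PROPOSITION 2. *For each $\delta\in(0,1/2)$ there is a constant $C$ with the following property. Let $a,\tau>0$, let $m$ be a positive integer, and put $\lambda'=\lambda/((1+\delta)a)^2$. If $\delta a\ge6\ell\sqrt\tau$ and $\lambda'm\tau\ge Cn$, then*

$$\mathbb P\{\|W(k\tau)\|\le a,\ 1\le k\le m\}\le2^m\exp\{-(1-2\delta)\lambda'm\tau/2\}. \tag{7}$$

PROOF. The path of $W$ is the sum of its linear interpolation at the times $k\tau$ and of $m$ independent Brownian bridges, which are independent of the interpolation. By Lévy's inequality, the maximal norm of each bridge has mean at most $3\ell\sqrt\tau$, so it is less than $\delta a$ with probability at least $1/2$. The left side of (7) is therefore at most $2^m\int p$, where $p$ is the density at time $t=m\tau$ of $W$ killed on leaving $(1+\delta)aK$.

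Splitting the time interval at $\delta t$ gives

$$\|p\|_{L^2}\le(4\pi\delta t)^{-n/4}e^{-(1-\delta)\lambda't/2}.$$

Let $r^2=2t(\lambda't+n)$. The Euclidean ball of radius $r$ has volume at most $(2\pi er^2/n)^{n/2}$. Since $\mathbb Ee^{|g|^2/4}=2^{n/2}$, we also have $\mathbb P\{|W(t)|>r\}\le e^{-\lambda't/2}$. The Cauchy–Schwarz inequality on that ball now yields

$$\int p\le2\left(\frac{e(1+\lambda't/n)}{\delta}\right)^{n/4}e^{-(1-\delta)\lambda't/2}.$$

The prefactor is at most $e^{\delta\lambda't/2}$ once $\lambda't/n$ is large. $\square$

We shall need a substitute for the density $u^2$ that can be sampled efficiently. Fix $\Omega=aK$, a number $s\ge1$ and an integer $m\ge1$. Consider the probability density on $\Omega^{2m+2}$ proportional to

$$\prod_{k=0}^{2m}p_{4s}(x_{k+1}-x_k), \tag{8}$$

and let $\nu$ be the resulting density of $(x_m+x_{m+1})/2$. It is even, log-concave and supported in $\Omega$.

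PROPOSITION 3. *If $\lambda_\Omega\le1$, then*

$$\frac12\int|\nabla P_s\nu|\le\left(\lambda_\Omega+\frac{1+\log\operatorname{vol}\Omega}{4ms}\right)^{1/2}. \tag{9}$$

PROOF. The operator $\mathcal T=\mathbb 1_\Omega P_{4s}\mathbb 1_\Omega$ is positive semidefinite. Put

$$z_k=\langle\mathbb 1_\Omega,\mathcal T^k\mathbb 1_\Omega\rangle,\qquad\chi=\mathcal T^m\mathbb 1_\Omega,\qquad\psi=P_{2s}\chi.$$

Then $\int\chi^2=z_{2m}$ and $\int\psi^2=z_{2m+1}$. The pair $(x_m,x_{m+1})$ has density $\chi(x)p_{4s}(x-x')\chi(x')/z_{2m+1}$. From the identity

$$p_{4s}(x-x')\,p_s\big(y-\tfrac12(x+x')\big)=p_{2s}(y-x)\,p_{2s}(y-x')$$

we see that $P_s\nu=\psi^2/z_{2m+1}$. Hence the left side of (9) is at most $\sqrt J$, where $J=\int|\nabla\psi|^2/\int\psi^2$.

The Fourier transforms satisfy $|\hat\chi(k)|^2=e^{2s|k|^2}|\hat\psi(k)|^2$, so Jensen's inequality gives $e^{2sJ}\le z_{2m}/z_{2m+1}$. By the spectral theorem the ratios $z_{k+1}/z_k$ are nondecreasing, and therefore

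$$e^{2sJ}\le(z_0/z_{2m})^{1/2m}.$$

Killing in continuous time only decreases survival probabilities, so $z_{2m}\ge e^{-4ms\lambda_\Omega}(\int u)^2$. Moreover $u\le e^{\lambda_\Omega/2}P_1u\le e^{1/2}$, which implies $\int u\ge e^{-1/2}$. Since $z_0=\operatorname{vol}\Omega$, (9) follows. $\square$

The last estimate says that the length of the score of a smoothed log-concave density rarely exceeds its mean by much. The proof adapts the way Bobkov and Ledoux [6] derive concentration from the Prékopa–Leindler inequality.

PROPOSITION 4. *Let $\nu$ be a log-concave probability density with compact support, let $\rho=e^{-f}=P_s\nu$, and let $Y$ have density $\rho$. Then*

$$\mathbb Ee^{\theta|\nabla f(Y)|}\le\exp\Big\{\theta\int|\nabla\rho|+\frac{\theta^2}{2s}\Big\},\qquad\theta\ge0. \tag{10}$$

PROOF. Let $\Lambda(\theta)$ be the logarithm of the left side. It is finite for all real $\theta$, because $\nabla f$ grows at most linearly and $\rho$ has Gaussian tails. The function $f_\theta(x)=\min_{|z|\le\theta}f(x+z)$ is jointly convex in $(x,\theta)$. Thus $\Psi(\theta)=\log\int e^{-f_\theta}$ is concave on $[0,\infty)$, with $\Psi(0)=0$. By (6),

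$$f-\theta|\nabla f|\le f_\theta\le f-\theta|\nabla f|+\theta^2/(2s),$$

so that $\Psi\le\Lambda\le\Psi+\theta^2/(2s)$. Concavity and the first of these inequalities give $\Psi(\theta)\le\theta\Lambda'(0)=\theta\int|\nabla\rho|$. The second then gives (10). $\square$

**3. Problem formulation and its solution.**

3.1. *Admissible signing rules.* An admissible rule consists of a filtration $\{\mathcal F_t\}$ and signs $\{\epsilon_t\}$ such that $g_t$ and $\epsilon_t$ are $\mathcal F_t$-measurable and $g_t$ is independent of $\mathcal F_{t-1}$. The rule may therefore use randomization, the entire past, knowledge of $T$ and unlimited computation. If $w$ is $\mathcal F_{t-1}$-measurable, then

$$\mathbb E[\langle w,\epsilon_tg_t\rangle\mid\mathcal F_{t-1}]\le\mathbb E[|\langle w,g_t\rangle|\mid\mathcal F_{t-1}]=\mu|w|.$$

So the controller commands a drift of Euclidean length at most $\mu$.

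3.2. *The Bellman equation.* This subsection is motivation only, and the proofs do not rely on it. Replace $S$ by a diffusion $dZ=dW-\theta(Z)\,dt$ that must remain in $\Omega=aK$, and dualize the constraint $|\theta|\le\mu$ by charging the cost rate $c(\theta)=|\theta|^2/2$. The minimal average cost $\gamma$ and the relative value function $f$ satisfy

$$\gamma=\min_x\{\tfrac12\Delta f-\langle x,\nabla f\rangle+c(x)\}=\tfrac12\Delta f-\tfrac12|\nabla f|^2, \tag{11}$$

with $f$ tending to infinity at the boundary.

In one dimension (11) is the first-order equation for $v=f'$ that is integrated in [3], in the limit of an infinite boundary penalty. Its solution is $v(z)=\sqrt{2\gamma}\tan(\sqrt{2\gamma}\,z)$. In any dimension the classical logarithmic transformation [8] gives $f=-\log u$ and $\gamma=\lambda_\Omega/2$, and the optimally controlled process has stationary density $u^2$. The controller can afford this cost if $\lambda/a^2\le\mu^2$, that is, if $a\ge R$.

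Two things must be proved. The signs might influence more than the drift, so we must show that they cannot do better than the diffusion. Conversely, we must realize the optimal drift by signs, with an error that stays small in an arbitrary norm.

3.3. *A lower bound for all admissible rules.* The following inequality takes the place of Itô's formula in the verification argument. Reducing the variance slightly on its left side absorbs the second-order terms, whatever the dimension.

PROPOSITION 5. *Let $0<\delta<1/5$, let $\varphi$ be a smooth function with $0\preceq\nabla^2\varphi\preceq\delta^3I$, and put $w=\nabla\varphi(0)$. There is a function $\Xi\ge0$ with $\mathbb E\Xi(g)\le4\delta^2$ such that, for all $y\in\mathbb R^n$ and $\epsilon=\pm1$,*

$$-\log\mathbb Ee^{-\varphi((1-\delta)g)}-\varphi(\epsilon y)\le|\langle w,y\rangle|-(\tfrac12-2\delta)|w|^2+\Xi(y). \tag{12}$$

PROOF. Put $\sigma=1-\delta$ and $\kappa=\delta^3$, and write

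$$\varphi(y)=\varphi(0)+\langle w,y\rangle+h(y)^2,\qquad h\ge0.$$

A nonnegative function $F$ with $\nabla^2F\preceq\kappa I$ satisfies $|\nabla F|^2\le2\kappa F$. Hence $h$ has Lipschitz constant $\sqrt{\kappa/2}$. Let $\bar h=(\mathbb Eh(g)^2)^{1/2}$ and $e(y)=\max_\pm|h(\pm y)-\bar h|$. By (5),

$$\mathbb E(h(g)-\bar h)^2\le2\operatorname{Var}h(g)\le\kappa,$$

and so $\mathbb Ee(g)^2\le2\kappa$.

Shifting the mean of $g$ by $-\sigma w$ and applying Jensen's inequality, we obtain

$$-\log\mathbb Ee^{-\varphi(\sigma g)}\le\varphi(0)-\tfrac12\sigma^2|w|^2+\mathbb Eh(\sigma(g-\sigma w))^2.$$

Because $h^2$ is convex and vanishes at the origin, the last term is at most

$$\sigma\big(\bar h+\sqrt{\kappa/2}\,|w|\big)^2\le\sigma\big(h(\epsilon y)+e(y)+\sqrt{\kappa/2}\,|w|\big)^2\le h(\epsilon y)^2+\frac{2e(y)^2+\kappa|w|^2}{\delta}.$$

Here we used $\sigma(x+x')^2\le x^2+x'^2/\delta$. Subtracting $\varphi(\epsilon y)$ gives (12) with $\Xi=2e^2/\delta$. $\square$

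PROPOSITION 6. *For each $\eta\in(0,1)$ there is a constant $C$ such that, if $R\ge Cb$ and $T\ge Cn$, every admissible rule satisfies*

$$\mathbb P\{D_T\le(1-\eta)R\}\le\eta.$$

PROOF. Let $a=(1-\eta)R$ and $\Omega=aK$. Let $\delta$ be the reciprocal of a large integer, to be chosen in terms of $\eta$ alone. Put $L=\delta^{-5}$, $m=\lfloor T/L\rfloor$ and $N=mL$, and divide the first $N$ periods into blocks of length $L$. Call the last $\delta^{-3}$ periods of each block *closing* and the others *ordinary*. Set $\sigma_t=1$ in closing periods and $\sigma_t=1-\delta$ in ordinary ones. The sum $\tau$ of $\sigma_t^2$ over a block lies between $(1-\delta)^2L$ and $L$.

Our verification function is the finite-horizon analog of $-\log u$. For $0\le t\le N$ define

$$H_t(x)=\mathbb P\Big\{x+\sum_{i=t+1}^{kL}\sigma_ig_i\in\Omega\text{ for all }k\text{ with }t<kL\le N\Big\},$$

so that $H_N=1$. Let $H_t^*=\mathbb 1_\Omega H_t$ if $L$ divides $t$, and $H_t^*=H_t$ otherwise. Then

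$$H_{t-1}(x)=\mathbb EH_t^*(x+\sigma_tg),$$

and each $H_t$ is positive and log-concave. If $t$ is ordinary, at least $\delta^{-3}$ units of variance remain in its block. By (6), the Hessian of $f_t=-\log H_t$ then lies between $0$ and $\delta^3I$.

Put $\Delta_t=\log(H_t^*(S_t)/H_{t-1}(S_{t-1}))$. On the event $\{D_T\le a\}$ the sum telescopes:

$$\sum_{t=1}^N\Delta_t=-\log H_0(0). \tag{13}$$

Proposition 1 shows that the hypotheses of Proposition 2 hold when $C$ is large. Therefore

$$-\frac1N\log H_0(0)\ge\frac{(1-2\delta)(1-\delta)^2}{(1+\delta)^2(1-\eta)^2}\cdot\frac{\mu^2}2-\delta^5. \tag{14}$$

We now bound the left side of (13). In a closing period, summing over the two possible signs gives $\mathbb E[e^{\Delta_t}\mid\mathcal F_{t-1}]\le2$, and hence $\mathbb E\Delta_t^+\le2$. There are $\delta^2N$ such periods. In an ordinary period we apply Proposition 5 to $\varphi=f_t(S_{t-1}+\cdot)$. With $w_t=\nabla f_t(S_{t-1})$, it gives

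$$\Delta_t\le|\langle w_t,g_t\rangle|-(\tfrac12-2\delta)|w_t|^2+\Xi_t,\qquad\mathbb E\Xi_t\le4\delta^2.$$

By Markov's inequality, the closing terms $\Delta_t^+$ and the ordinary terms $\Xi_t$ have total at most $\delta N$, except with probability $6\delta$.

By (5), the partial products over ordinary periods of

$$\exp\{\delta(|\langle w_t,g_t\rangle|-\mu|w_t|)-\delta^2|w_t|^2/2\}$$

form a supermartingale. Except with probability $e^{-\delta^2N}\le\delta$, we therefore have

$$\sum|\langle w_t,g_t\rangle|\le\sum\big(\mu|w_t|+\tfrac12\delta|w_t|^2\big)+\delta N,$$

where the sums run over ordinary periods. Thus, except with probability $7\delta$,

$$\frac1N\sum_{t=1}^N\Delta_t\le\sup_{y\ge0}\Big\{\mu y-\frac{1-5\delta}2y^2\Big\}+2\delta=\frac{\mu^2}{2(1-5\delta)}+2\delta. \tag{15}$$

Choose $\delta\le\eta/7$ so small that the right side of (15) is less than that of (14). Then (13) can hold only on the exceptional event. $\square$

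3.4. *The candidate rule.* The rule maintains a reference process $Z$ that stays near $\Omega$, and it uses the signs to steer $S$ toward $Z$. Stationary auxiliary walks appear in [1, 15, 19], and a sign-flipping coupling appears in [7]. The conditional sampling in step (c) below is the one used in the proximal sampler [14].

Let $T\ge2$ and $0<\delta<1/10$, and set

$$a=\frac{\mu R}{\mu-5\delta},\qquad\Omega=aK,\qquad s=\delta^{-2}\log(5T^2),\qquad\alpha=1-\sqrt{\frac s{s+1}}.$$

Define $\nu$ by (8), with $m$ the least positive integer exceeding $\delta^{-2}(1+\log\operatorname{vol}\Omega)$. Any upper bound on the volume may be used here. Since $\sqrt{\lambda_\Omega}=\mu-5\delta$, Proposition 3 gives

$$\int|\nabla P_{s+1}\nu|\le\int|\nabla P_s\nu|\le2(\mu-4\delta). \tag{16}$$

Let $M$ be the least even integer exceeding $5nT^2/\delta^2$. The rule keeps $M$ points $Y_t^1,\dots,Y_t^M$, and $Z_t$ is their average. Initially, half of the points are drawn from $P_s\nu$ and the others are their negatives. Thus each has density $P_s\nu$, and $Z_0=0$. Write $Q_t=S_t-Z_t$. In period $t$ the rule acts as follows.

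(a) Let $v_t$ be the unit vector in the direction of $Q_{t-1}$ (a fixed unit vector if $Q_{t-1}=0$), and put $\xi_t=\langle v_t,g_t\rangle$. Choose $\epsilon_t=-1$ if $\xi_t>0$, and $\epsilon_t=1$ otherwise.

(b) Put $G_t=\epsilon_tg_t+2\xi_t^+v_t$ and $V_t^j=Y_{t-1}^j+G_t$ for each $j$.

(c) Independently for each $j$, draw $X_t^j$ from the density proportional to $\nu(x)p_{s+1}(V_t^j-x)$, and put $Y_t^j=V_t^j+\alpha(X_t^j-V_t^j)$.

Let $\mathcal F_t$ record everything observed or drawn through period $t$. With

$$A_t=\frac\alpha M\sum_{j=1}^M(X_t^j-V_t^j),$$

the construction gives

$$Z_t=Z_{t-1}+G_t+A_t,\qquad Q_t=Q_{t-1}-2\xi_t^+v_t-A_t. \tag{17}$$

One may regard $|Q_t|$ as the content of a queue. Work arrives in amounts at most $|A_t|$, and the service capacity is $2\xi_t^+$, whose mean is $\mu$.

PROPOSITION 7. *The $\xi_t$ are independent standard normal variables, and every $Y_t^j$ has density $P_s\nu$. Moreover, for each $t\le T$,*

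$$\mathbb P\{|A_t|>\mu-\delta\}\le\frac2{5T^2}, \tag{18}$$

$$\mathbb P\Big\{\|Z_t\|>a+\ell\sqrt s+b\sqrt{2s\log(5T^2)}\Big\}\le\frac1{5T^2}. \tag{19}$$

PROOF. Given $\mathcal F_{t-1}$, write $g_t=\xi_tv_t+g_t^\perp$. The two components are independent Gaussians, and $\epsilon_t$ depends only on $\xi_t$. Hence $G_t=\xi_tv_t+\epsilon_tg_t^\perp$ is a standard Gaussian vector independent of $\mathcal F_{t-1}$. The claim about the $\xi_t$ also follows.

Suppose that $Y_{t-1}^j$ has density $P_s\nu$. Then $V_t^j$ has density $P_{s+1}\nu$. By Bayes' formula, $(X_t^j,V_t^j)$ is distributed as $(X,X+\sqrt{s+1}\,g)$, where $X$ has density $\nu$ and is independent of $g$. Consequently $Y_t^j$ is distributed as $X+\sqrt s\,g$, which completes the induction.

Let $f=-\log P_{s+1}\nu$. Differentiating under the integral sign shows that the conditional mean of $X_t^j-V_t^j$, given $\mathcal F_{t-1}$ and $g_t$, is $-(s+1)\nabla f(V_t^j)$. Also $\alpha(s+1)\le\frac12+\frac1{8s}$. The conditional mean $\bar A_t$ of $A_t$ therefore satisfies

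$$|\bar A_t|\le\Big(\frac12+\frac1{8s}\Big)\frac1M\sum_j|\nabla f(V_t^j)|.$$

By Jensen's inequality, the average on the right obeys the same exponential moment bound (10) as each of its terms, however these depend on one another. In view of (16), it exceeds $2(\mu-3\delta)$ with probability at most $e^{-2s\delta^2}\le1/(5T^2)$. Otherwise $|\bar A_t|\le\mu-3\delta+1/(4s)\le\mu-2\delta$.

The draws in (c) are conditionally independent, so

$$\mathbb E|A_t-\bar A_t|^2\le\frac{\alpha^2(s+1)n}M\le\frac nM.$$

Thus $|A_t-\bar A_t|>\delta$ with probability at most $1/(5T^2)$, and (18) follows.

Finally, convexity and (5) give, for $\theta\ge0$,

$$\mathbb Ee^{\theta\|Z_t\|}\le\mathbb Ee^{\theta\|X+\sqrt s\,g\|}\le\exp\{\theta(a+\ell\sqrt s)+\theta^2sb^2/2\}.$$

This implies (19). $\square$

3.5. *Optimality of the candidate rule.* Suppose that $|A_t|\le\mu-\delta$ for all $t\le T$. Because $v_t$ points along $Q_{t-1}$, (17) gives

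$$|Q_t|\le\max\{|Q_{t-1}|-2\xi_t^+,\ 2\xi_t^+\}+\mu-\delta.$$

Iterating this recursion from $Q_0=0$, we find that

$$|Q_t|\le\max_{1\le k\le t}\Big\{2\xi_k^++\mu+\sum_{i=k+1}^t(\mu-\delta-2\xi_i^+)\Big\}. \tag{20}$$

Take $\theta=\delta/2$. By (5),

$$\mathbb Ee^{\theta(\mu-\delta-2\xi_i^+)}\le e^{-\theta\delta+2\theta^2}=1,\qquad\mathbb Ee^{\theta(2\xi_k^++\mu)}\le2.$$

The $\xi_i$ are independent, so each expression in braces in (20) exceeds $x$ with probability at most $2e^{-\delta x/2}$. There are at most $T^2$ pairs $(k,t)$. Hence all of these expressions are at most $(2/\delta)\log(10T^3)$, except with probability $1/(5T)$.

Now combine this with (18), (19) and the inequality $\|S_t\|\le\|Z_t\|+b|Q_t|$. Proposition 1 gives $\ell\sqrt s\le\delta R+sb/\delta$. We conclude that, with probability at least $1-4/(5T)$,

$$D_T\le\Big(\frac\mu{\mu-5\delta}+\delta\Big)R+C_\delta\,b\log T, \tag{21}$$

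where $C_\delta$ depends only on $\delta$. Taking $\delta$ small proves part (ii) of our main result. Part (i) is Proposition 6 when $R\ge Cb$, and is trivial otherwise.

THEOREM 1. *For each $\eta\in(0,1)$ there is a constant $C$ such that the following hold for every $n$, every norm on $\mathbb R^n$ and every $T\ge2$.*

(i) *If $T\ge Cn$, then every admissible rule satisfies*

$$\mathbb P\{D_T\ge(1-\eta)R-Cb\}\ge1-\eta.$$

(ii) *The candidate rule, with $\delta$ depending only on $\eta$, satisfies*

$$\mathbb P\{D_T\le(1+\eta)R+Cb\log T\}\ge1-1/T.$$

*In particular, along any sequence of problems with $T/n\to\infty$ and $\log T=o(R/b)$, the optimal prefix discrepancy is $(1+o(1))\sqrt{\pi\lambda/2}$ with probability tending to one.*

3.6. *Running time and further consequences.* We count real arithmetic operations, scalar random draws and tests of membership in $K$. Suppose that $K$ contains the Euclidean ball of radius $r_0$ and lies within that of radius $r_1$. The rule takes these radii and $R$ as inputs. If only an upper bound on $R$ is available, the proof gives (ii) with that bound in place of $R$.

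PROPOSITION 8. *For fixed $\eta$, the guarantee in Theorem 1(ii) can be attained in time polynomial in $n$, $T$ and $r_1/r_0$.*

PROOF. We use the following consequence of [2, 16]. Let $F$ be a convex function on a convex body, both given by oracles, with concentric inner and outer balls known. The density proportional to $e^{-F}$ can be sampled to within total variation distance $\zeta$ in time polynomial in the dimension, the ratio of the two radii, the oscillation of $F$ and $1/\zeta$.

Each draw required by the rule is obtained by sampling a path in $\Omega^{2m+2}$ from (8). In step (c) the density is first multiplied by $p_{s+1}(V_t^j-(x_m+x_{m+1})/2)$. In both cases $F$ is a convex quadratic.

Comparison with the inner ball gives $R=O(n/r_0)$, so $\Omega$ has radius $O(nr_1/r_0)$. Hence $m$, $M$ and $\mathbb E|V_t^j|$ are polynomially bounded. By Markov's inequality, all the $|V_t^j|$ lie below a polynomial threshold except with probability $1/(10T)$. If the threshold is crossed, the rule finishes with arbitrary signs. Otherwise the oscillation of $F$ is polynomially bounded.

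There are at most $M(T+1)$ draws, and we take $\zeta=1/(10MT(T+1))$. The failure probability in (21) then increases by at most $1/(5T)$. $\square$

The factor $\log T$ in Theorem 1 cannot be replaced by one of smaller order. Consider the Euclidean norm, for which $b=1$ and $R$ is of order $n$, and fix $B\ge1$. Call period $t$ unfavorable if $|g_t|^2\ge n/2$ and the component of $g_t$ along $S_{t-1}$ has length at most $1/(8B)$. For large $n$ this has conditional probability at least some $c(B)>0$. While $|S_{t-1}|\le Bn$, an unfavorable period increases $|S|^2$ by at least $n/4$, whichever sign is chosen. A run of more than $4B^2n$ unfavorable periods thus forces $D_T>Bn$. Such a run occurs with probability tending to one if $\log T\ge C(B)n$.

Proposition 2 also limits the value of foresight.

COROLLARY 1. *For each $\eta\in(0,1)$ there is a constant $C$ such that, if $R\ge Cb$ and $T\ge Cn$, then with probability at least $1-\eta$ every sequence of signs has*

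$$D_T>(1-\eta)R/\sqrt{\pi\log2}.$$

PROOF. Let $a$ be the right side, so that $\lambda/a^2=2\log2/(1-\eta)^2$. Apply Proposition 2 with $\delta$ small, $\tau$ a large integer, $m=\lfloor T/\tau\rfloor$ and $N=m\tau$. Summing (7) over the choices of the first $N$ signs bounds the probability that some choice has $D_T\le a$ by

$$2^{N+m}\,2^{-(1-2\delta)N/((1+\delta)(1-\eta))^2}.$$

This is at most $\eta$ when $C$ is large. $\square$

In the asymptotic regime of Theorem 1, therefore, knowing all the vectors in advance improves the prefix discrepancy by a factor of at most $\sqrt{\pi\log2}+o(1)\approx1.476$, in every norm.

**4. Application to $\ell_p$ norms and random matrices.** For the maximum norm, $K$ is a cube, $\lambda=n\pi^2/4$ and $b=1$. The optimal prefix discrepancy is accordingly

$$(1+o(1))(\pi/2)^{3/2}\sqrt n\qquad\text{if }T/n\to\infty\text{ and }\log T=o(\sqrt n).$$

So the constant that bounds the terminal problem from above in [7] is the exact value when all partial sums are counted over a long horizon.

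For $1\le p<\infty$, let $e_p$ be the lowest eigenvalue of $-d^2/dx^2+|x|^p$ on the line, and define

$$\kappa_p=\Big(\frac{2e_p}{p+2}\Big)^{(p+2)/p},\qquad\Lambda_p=\frac{p\kappa_p}2.$$

PROPOSITION 9. *For the $\ell_p$ norm with $p$ fixed, $R\sim(\pi\Lambda_p/2)^{1/2}n^{1/2+1/p}$ as $n\to\infty$.*

PROOF. It suffices to show that the body $\{\sum|x_i|^p\le n\}$ has lowest eigenvalue asymptotic to $n\Lambda_p$. By scaling, $-d^2/dx^2+\kappa_p|x|^p$ has lowest eigenvalue $e_p\kappa_p^{2/(p+2)}=\Lambda_p+\kappa_p$. Thus any normalized test function $U$ supported in the body satisfies

$$\int|\nabla U|^2\ge\int\Big(|\nabla U|^2+\kappa_p\Big(\sum|x_i|^p-n\Big)U^2\Big)\ge n\Lambda_p.$$

Conversely, by the virial identity the normalized ground state $v$ of that operator has $\int|x|^pv^2=1$ and $\int v'^2=\Lambda_p$. It also has moments of all orders. Take

$$U=\chi\Big(n^{-1}\sum|x_i|^p\Big)\prod v(x_i),$$

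where $\chi$ is a smooth cutoff equal to one below $1+\delta$ and to zero above $1+2\delta$. The law of large numbers gives $\int U^2\to1$. The squared gradient of the cutoff has mean $O(1/n)$ under the density $\prod v(x_i)^2$. Hence $\int|\nabla U|^2\le(1+o(1))n\Lambda_p$. Rescale and let $\delta\downarrow0$. $\square$

For $p=2$ this gives $R\sim\sqrt{\pi/8}\,n$. For $p=1$, the number $-e_1$ is the first zero of the derivative of the Airy function, and $R\sim(2\pi e_1^3/27)^{1/2}n^{3/2}\approx0.496\,n^{3/2}$.

Now identify $\mathbb R^n$ with the real symmetric $d\times d$ matrices under the trace inner product, and let $K$ be the unit ball of the operator norm. Again $b=1$. The trial functions in the next proof are suggested by the trigonometric Calogero–Sutherland systems [17].

PROPOSITION 10. *For the operator norm, $\lambda=(1+O(d^{-1/2}))\pi^2d^3/48$.*

PROOF. We work on $\Omega=(\pi/2)K$. Let $x_1,\dots,x_d$ be the eigenvalues of a matrix in its interior, and put $y_i=\sin x_i$ and $c_i=\cos x_i$. For $\omega\ge1$ define

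$$A=\prod_{i<j}|x_i-x_j|^{1/2},\qquad B=\prod_{i<j}|y_i-y_j|^{1/2}\prod_ic_i^\omega,\qquad U=B/A.$$

Then $U$ extends to a smooth, positive, symmetric function of the eigenvalues, and hence to a smooth function of the matrix. It tends to zero at the boundary of $\Omega$.

On functions of the eigenvalues the Laplacian acts as $A^{-2}\sum_i\partial_iA^2\partial_i$. Therefore $\Delta U/U=\Delta_xB/B-\Delta_xA/A$ wherever the eigenvalues are distinct, with $\Delta_x=\sum\partial_i^2$. In differentiating, the terms involving three indices are summed by noting that $\sum_iy_i^k/\prod_{j\ne i}(y_i-y_j)$, taken over a triple, is $0$ for $k=0$ and $1$ for $k=2$. The result is

$$\frac{\Delta_xA}A=-\frac12\sum_{i<j}\frac1{(x_i-x_j)^2},$$

$$\frac{\Delta_xB}B=-\frac14\sum_{i<j}\frac{c_i^2+c_j^2}{(y_i-y_j)^2}+\sum_i\frac{\omega(\omega-1)}{c_i^2}-\frac{d(d-1)(d-2)}{12}-\frac{(1+2\omega)d(d-1)}4-\omega^2d.$$

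With $r_{ij}=(x_i-x_j)/2$ and $m_{ij}=(x_i+x_j)/2$, we have

$$\frac{c_i^2+c_j^2}{(y_i-y_j)^2}=\frac1{2\sin^2r_{ij}}+\frac1{2\cos^2m_{ij}}-1.$$

Writing $E(\omega)=\sum_{k=0}^{d-1}(\omega+k/2)^2$ and collecting terms, we arrive at

$$-\frac{\Delta U}U=E(\omega)+\frac18\sum_{i<j}\Big(\frac1{\sin^2r_{ij}}-\frac1{r_{ij}^2}+\frac1{\cos^2m_{ij}}\Big)-\sum_i\frac{\omega(\omega-1)}{c_i^2}. \tag{22}$$

For $|r|<\pi/2$ one has $0\le\sin^{-2}r-r^{-2}\le1$, and by convexity $\cos^{-2}m_{ij}\le(c_i^{-2}+c_j^{-2})/2$.

If $\omega=1$, (22) gives $-\Delta U\ge E(1)U$. A positive supersolution bounds the lowest eigenvalue from below, so $\lambda_\Omega\ge E(1)$. If $\omega=1+\sqrt d$, (22) gives $-\Delta U\le(E(\omega)+d^2/16)U$. Testing this inequality against $(U-\zeta)^+$ and letting $\zeta\downarrow0$ shows that $\lambda_\Omega\le E(\omega)+d^2/16$. Both bounds equal $(1+O(d^{-1/2}))d^3/12$, and $\lambda=(\pi/2)^2\lambda_\Omega$. $\square$

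A GOE matrix with off-diagonal variance $1/d$ is $\sqrt{2/d}$ times a standard Gaussian element of this space. Theorem 1 and Propositions 8 and 10 therefore give the following.

COROLLARY 2. *Let $d\to\infty$ with $\log T=o(d^{3/2})$. A polynomial-time online rule keeps every signed partial sum of $T$ independent GOE matrices below*

$$(1+o(1))\frac{\pi^{3/2}}{\sqrt{48}}\,d$$

*in operator norm, with probability tending to one. If also $T/d^2\to\infty$, no admissible rule achieves a smaller constant.*

(When $T$ is bounded, the upper bound is trivial.) In the terminology of [10], the margin $\kappa$ is thus attainable online at every density $T/d^2$ above $\pi^3/(48\kappa^2)\approx0.646/\kappa^2$. The density required there is asymptotic to $\pi/(4\kappa^2)\approx0.785/\kappa^2$ as $\kappa\downarrow0$.

Two limitations should be noted. Our lower bound concerns all partial sums over a long horizon, so it does not determine the optimum for the terminal sum alone, or for $T$ of order $n$. Also, both halves of the argument use the Gaussian law of the arrivals. The universality theorem of [9] suggests that (3) persists for other independent entries, but we have not proved this.

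**REFERENCES**

[1] Aden-Ali, I. (2026). Optimal online discrepancy minimization in linear time. arXiv:2607.04388.

[2] Applegate, D. and Kannan, R. (1991). Sampling and integration of near log-concave functions. In *Proc. 23rd ACM Symposium on Theory of Computing*.

[3] Ata, B., Harrison, J. M. and Shepp, L. A. (2005). Drift rate control of a Brownian processing system. *Ann. Appl. Probab.* **15** 1145–1160.

[4] Bansal, N., Jiang, H., Meka, R., Singla, S. and Sinha, M. (2021). Online discrepancy minimization for stochastic arrivals. In *Proc. ACM–SIAM Symposium on Discrete Algorithms*.

[5] Bansal, N. and Spencer, J. H. (2020). On-line balancing of random inputs. *Random Structures Algorithms* **57** 879–891.

[6] Bobkov, S. G. and Ledoux, M. (2000). From Brunn–Minkowski to Brascamp–Lieb and to logarithmic Sobolev inequalities. *Geom. Funct. Anal.* **10** 1028–1052.

[7] Fiedler, C., Jackson, J., Lacker, D. and Niles-Weed, J. (2026). The mean-field limit of online stochastic vector balancing. arXiv:2605.14149.

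[8] Holland, C. J. (1977). A new energy characterization of the smallest eigenvalue of the Schrödinger equation. *Comm. Pure Appl. Math.* **30** 755–765.

[9] Jo, S. and Lee, T. (2026). Exact universality of online discrepancy. arXiv:2610.00103.

[10] Kızıldağ, E. C. and Li, S. (2026). Stable and online algorithms for random matrix discrepancy. arXiv:2610.01591.

[11] Kulkarni, J., Reis, V. and Rothvoss, T. (2024). Optimal online discrepancy minimization. In *Proc. 56th ACM Symposium on Theory of Computing*.

[12] Kunisky, D. and Zhang, P. (2023). Average-case matrix discrepancy: Asymptotics and online algorithms. arXiv:2307.10055.

[13] Ledoux, M. (2001). *The Concentration of Measure Phenomenon*. Amer. Math. Soc., Providence, RI.

[14] Lee, Y. T., Shen, R. and Tian, K. (2021). Structured logconcave sampling with a restricted Gaussian oracle. In *Proc. 34th Conference on Learning Theory*.

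[15] Liu, Y. P., Sah, A. and Sawhney, M. (2022). A Gaussian fixed point random walk. In *Proc. 13th Innovations in Theoretical Computer Science Conference*.

[16] Lovász, L. and Vempala, S. (2007). The geometry of logconcave functions and sampling algorithms. *Random Structures Algorithms* **30** 307–358.

[17] Olshanetsky, M. A. and Perelomov, A. M. (1983). Quantum integrable systems related to Lie algebras. *Phys. Rep.* **94** 313–404.

[18] Prékopa, A. (1973). On logarithmic concave measures and functions. *Acta Sci. Math. (Szeged)* **34** 335–343.

[19] Smirnov, G. and Vershynin, R. (2026). Discrepancy and Fisher information. arXiv:2605.13107.

[20] Vogt, H. (2019). $L_\infty$-estimates for the torsion function and $L_\infty$-growth of semigroups satisfying Gaussian bounds. *Potential Anal.* **51** 37–47.

[21] Wengiel, N. (2026). Online discrepancy for sub-exponential product distributions via regularization. arXiv:2608.10040.
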